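\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{Quantizing mixed BF theory beyond one loop}
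\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwilliam and Williams quantized the chiral deformations of mixed BF theory on $\CC\times\RR$, which are at most linear in the field $\beta$. We treat deformations of any degree in $\beta$. We evaluate the two-loop anomaly of an arbitrary topological-holomorphic theory on $\CC^d\times\RR$. For a reductive Lie algebra, we quantize to all orders every first-order deformation and a family of finite deformations of unbounded degree. We then give a deformation, quadratic in $\beta$, that has no quantization at two loops. Finally, we show that Chern--Simons theory on $\CC^2\times\RR$ with a simple Lie algebra can be quantized through two loops exactly in type $A$.
\end{abstract}

\maketitle
\tableofcontents

A field theory on $\CC\times\RR$ that is holomorphic along $\CC$ and topological along $\RR$ need not have a quantization: it can be obstructed at two loops. In this paper we compute that obstruction, exhibit a theory for which no counterterm removes it, and quantize to all orders several families of theories that are not one-loop exact.

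Our starting point is the main theorem of Gwilliam and Williams \cite[Theorem 5.1]{GW}. Mixed BF theory has two fields, $\alpha$ and $\beta$, and the number of $\beta$'s in an interaction term is its \emph{weight}. Their theorem gives a one-loop exact quantization of every \emph{chiral} deformation, meaning one that is built from holomorphic derivatives and has weight at most one. The bound on the weight rules out graphs with two or more loops. It also excludes natural examples, such as the sigma model \cite{KZ} of a Poisson vertex algebra with nonlinear brackets. Without that bound we prove the following.

\begin{itemize}
\item The two-loop anomaly of any topological-holomorphic theory on $\CC^d\times\RR$ has a closed formula (Theorem~\ref{thm:two}). It gives a necessary and sufficient condition for quantization through two loops (Corollary~\ref{crl:crit}).
\item For a reductive Lie algebra, every first-order holomorphic deformation of mixed BF theory, of any weight, has a quantization to all orders in $\hbar$. So do the finite deformations that couple Casimirs of $\beta$ to central gauge fields (Theorem~\ref{thm:red}).
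\item The statement that all holomorphic deformations can be quantized is false. It fails in weight two, for the Lie algebra $\mathfrak{sl}_2\oplus\CC^3$ (Theorem~\ref{thm:no}). Thus the bound on the weight in \cite{GW} cannot be raised in general.
\item Chern--Simons theory on $\CC^2\times\RR$ with simple Lie algebra $\fg$ has a quantization through two loops if and only if $\fg\cong\mathfrak{sl}_n$ for some $n$ (Theorem~\ref{thm:cs}).
\end{itemize}

We do not decide whether every \emph{finite} deformation can be quantized when the Lie algebra is semisimple. We also give no anomalous example for odd $d\ge3$, and we do not follow the five-dimensional theory of type $A$ past two loops.

\subsection*{Relation to earlier work}

Gwilliam, Rabinovich and Williams \cite{GRW} extended the one-loop analysis of \cite{GW} to general topological-holomorphic theories. The strongest general results that we know are those of Wang and Williams \cite{WW}. They prove finiteness at all loop orders and the absence of anomalies when there are at least two topological directions. With one topological direction they show that the odd-loop anomalies vanish, which gives a quantization modulo $\hbar^2$. They leave the even orders open, and state the expectation that Chern--Simons theory on $\CC^2\times\RR$ has a two-loop anomaly. Theorem~\ref{thm:cs} confirms this outside type $A$.

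In three dimensions, Gaiotto, Kulp and Wu \cite{GKW} suggested that such obstructions might occur, and Khan and Zeng \cite{KZ} left open whether their sigma models have higher-loop anomalies. Theorem~\ref{thm:no} shows that they can. Garner, Williams and Balduf \cite{GWB} quantize the models attached to principal $W$-algebras by passing to a chiral presentation, where higher loops do not arise.

The statements of Section~\ref{sec:gauge} are essentially known. Finiteness and the vanishing results are due to \cite{WW}. The integral formula for the anomaly, and the variables used to derive it, come from \cite{BGKWY,GKW}. The form that we call $\tau_\Gamma$ is studied in \cite{GKW,BH}, including its behavior under subdivision and its value on the theta graph. We give a short proof of what we need, using a semialgebraic bound (compare \cite{HLTV}) in place of a compactification. Theorem~\ref{thm:red} rests on the cohomology computation of Fishel, Grojnowski and Teleman \cite{FGT}, and is a field-theoretic counterpart of a theorem of Frenkel and Teleman \cite{FT} on affine algebras at the critical level.

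\section{Holomorphic deformations and their obstruction theory}

\subsection{The classical theories}

Let $M=\CC^d\times\RR$, with coordinates $(z,t)$. Fix a finite-dimensional vector space $V$, graded by $\ZZ$ or $\ZZ/2$. We assume it has a nondegenerate pairing for which $\int \dd^dz\,\langle\Phi,\Phi'\rangle$ is a BV pairing on the fields
\[
\Phi\in\Omega^{0,*}(\CC^d)\,\widehat\otimes\,\Omega^*(\RR)\otimes V .
\]
The free theory has differential $Q=\bar\partial+\dd_t$.

Let $\cV$ be the algebra of polynomials, without constant term, in the components of $\Phi$ along $V$ and their derivatives by the $\partial_j=\partial/\partial z_j$. We complete it with respect to polynomial degree. A density $f\in\cV$ defines a local functional $\int f=\int_M\dd^dz\,f(\Phi)$, and these functionals form the space
\[
\cH=\cV\Big/\sum_j\partial_j\cV .
\]
They are annihilated by $Q$ and closed under the BV bracket.

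\begin{dfn}
A \emph{holomorphic interaction} is an element $I\in\cH$ of degree zero, with $\{I,I\}=0$, whose terms are at least cubic. When $V$ is $\ZZ$-graded we also allow quadratic terms.
\end{dfn}

A quadratic vertex shifts the degree in $V$ by one, so only boundedly many can occur in a row, and all sums over graphs below are finite at each order. We write $\delta$ both for $\{I,-\}$ and for the derivation of $\cV$ that induces it.

For a Lie algebra $\fg$, \emph{mixed BF theory} has $d=1$ and $V=\fg[1]\oplus\fg^*$. Its fields are $\alpha$, of degree one, and $\beta$, of degree zero, and its interaction is
\[
I_{BF}=\tfrac12\int\langle\beta,[\alpha,\alpha]\rangle .
\]
A functional has degree $n$ when its density contains $n+2$ copies of $\alpha$. A \emph{holomorphic deformation} is a holomorphic interaction $I_{BF}+J$ on these fields. The same terms apply to an $L_\infty$ algebra $\fg$, with $I_{BF}$ built from all of its brackets.

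\subsection{What it means to quantize}

We use Costello's formalism \cite{Cos}, and quantizations are translation-invariant, as the deformations in \cite{GW} are (but see Remark~\ref{rmk:transl}). A quantization is a family of effective interactions $S[L]$, related by the renormalization group flow and asymptotically local, for which
\[
E[L]=QS[L]+\tfrac12\{S[L],S[L]\}_L+\hbar\Delta_LS[L]
\]
vanishes. A quantization \emph{through two loops} is one defined modulo $\hbar^3$. Let $\Def$ be the complex of translation-invariant local functionals, with differential $Q+\{I,-\}$. We use three facts from \cite[Chapter 5]{Cos}.

\begin{enumerate}
\item[(F1)] The family $E[L]$ satisfies the linearization of the renormalization group flow.
\item[(F2)] If $E\equiv0$ modulo $\hbar^n$, the coefficient of $\hbar^n$ in $E[L]$ tends to a cocycle in $\Def$ as $L\to0$. Its class depends only on the homotopy class of the quantization modulo $\hbar^n$, and vanishes exactly when that quantization extends by one more order.
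\item[(F3)] The homotopy classes of quantizations modulo $\hbar^2$, if there are any, form a torsor for $H^0(\Def)$.
\end{enumerate}

Let $\Lambda=\CC[\dd\bar z_1,\dots,\dd\bar z_d,\dd t]$ be the algebra of constant forms.

\begin{lmm}\label{lmm:def}
The map $\Lambda\otimes\cH\to\Def$ sending $\omega\otimes\int f$ to $\int\omega f$ preserves brackets and is a quasi-isomorphism.
\end{lmm}

\begin{proof}
Compatibility with brackets is immediate. The rest is the computation of the deformation complex in \cite{GW}. By \cite[Chapter 5, Lemma 6.7.1]{Cos}, $\Def$ is computed by the Koszul complex of the constant vector fields acting on reduced functions of jets at the origin. By the formal Poincar\'e lemma, restriction to holomorphic jets is a quasi-isomorphism from these functions to $\cV$. On $\cV$ the fields $\partial/\partial\bar z_j$ and $\partial/\partial t$ act by zero, and in each polynomial degree $\cV$ is free over $\CC[\partial_1,\dots,\partial_d]$. So the Koszul complex reduces to $\Lambda\otimes\cH$, and the stated map is a section of this reduction.
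\end{proof}

\section{The holomorphic gauge at every loop order}\label{sec:gauge}

\subsection{Graph integrals and electrical networks}

The heat kernel and propagator of the holomorphic gauge can be packaged in one form on $M\times(0,\infty)$:
\[
\cP=(2\pi i)^{-d}\pi^{-1/2}\,e^{-z\cdot y-s^2}\,\dd^dy\,\dd s,\qquad y=\bar z/T,\quad s=t/\sqrt T .
\]
Here $\dd$ acts on $\bar z$, $t$ and $T$. Up to signs and a rescaling of $T$, the part without $\dd T$ is the heat kernel $K_T$, and the coefficient of $\dd T$ is $Q^*K_T$, for the gauge fix $Q^*$ of \cite{GW}. Thus the propagator is the integral of $\cP$ over $T$. Note that $\partial_j\cP=-y_j\cP$.

Let $\Gamma$ be a connected graph with vertices $\sV$, internal edges $\sE$, and $b$ loops. Valence will always count internal edges only. Direct the edges, and let $(z_e,t_e)$ be the position of the tail of $e$ minus that of its head. The analytic part of a Feynman weight is an integral of the form
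\[
\omega_\Gamma=\int_{M^{\sV}}\prod_v(\dd^dz_v\,\phi_v)\;F(y)\prod_e\cP_e
\]
over the parameters $T_e$. The form $\phi_v$ is the product of the external fields at $v$, with their derivatives. The polynomial $F$ in the $y_e$ records the derivatives that act on internal edges.

Regard $\Gamma$ as an electrical network with resistances $T_e$. Given $\lambda_v\in\CC^d$ with $\sum\lambda_v=0$, let $k_e(T,\lambda)\in\CC^d$ be the current along $e$ when $\lambda_v$ is injected at $v$. Choose a spanning tree. Let $\dd\ell$ be the product of the differentials, with respect to $T$, of all components of the $b$ currents outside the tree. Also put
\[
\tau_\Gamma=\int_{\RR^{\sV}/\RR}\ \prod_e\pi^{-1/2}e^{-s_e^2}\,\dd s_e ,
\]
where we integrate over the $t_v$ modulo translation. The forms $\tau_\Gamma$ and $\dd\ell$ have degrees $b$ and $db$, and both descend to the open simplex $\Sigma_\Gamma=(0,\infty)^{\sE}/\RR_{>0}$. Define
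\begin{equation}\label{eq:W}
W_\Gamma=\pm(2\pi i)^{-db}\int_{\Sigma_\Gamma}\tau_\Gamma\wedge F(k)\,\dd\ell .
\end{equation}
Throughout, $\pm$ denotes a Koszul sign fixed by the ordering conventions for the graph. None of our conclusions depends on its value.

The expression $W_\Gamma$ is a polynomial in $\lambda$. Reading $\lambda_v$ as $\partial/\partial z$ acting on $\phi_v$ turns it into a local functional. Note that in $F(k)$, a derivative acting on an edge at $v$ has become the current flowing into $v$ along that edge. For $S\in(\Lambda\otimes\cH)[[\hbar]]$, label every vertex by $S$, contract indices along the edges, and set
\[
\cA(S)=\sum_{\Gamma:\ \sE\ne\emptyset}\frac{\hbar^{b}}{|\mathrm{Aut}\,\Gamma|}\,W_\Gamma(S).
\]

\subsection{Finiteness and the anomaly}

\begin{thm}\label{thm:gauge}
Let $S=I+\hbar S_1+\cdots\in(\Lambda\otimes\cH)[[\hbar]]$ have degree zero. The graph integrals defining the effective interaction $S[L]$ converge without counterterms, and $E[L]\to\cA(S)$ as $L\to0$. For every $n$, the family $S[L]$ is a quantization modulo $\hbar^n$ if and only if $\cA(S)\equiv0$ modulo $\hbar^n$.
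\end{thm}

We first do the integrals over $\CC^d$ exactly. What remains is a product of differentials of semialgebraic functions, which is easy to bound. A rescaling then gives the limit.

\begin{proof}
\emph{The holomorphic integrals.} Each $\phi_v$ is compactly supported or constant. Choose a vertex $o$ of the first kind, and put $\zeta_v=z_v-z_o$ and $r_v=t_v-t_o$. By Fourier expansion we may replace the product of the other $\phi_v$ by a constant form times
\[
\exp(\lambda\cdot\zeta-\bar\lambda\cdot\bar\zeta+i\chi\cdot r),
\]
provided our bounds are polynomial in the frequencies $\lambda$ and $\chi$.

The $y_e$ are the currents produced by the potentials $\bar\zeta_v$. Let $w_v$, for $v\neq o$, be the net current leaving $v$. Then
\[
\sum_ez_e\cdot y_e=\zeta\cdot w,\qquad\bar\zeta=Rw,\qquad y=Cw .
\]
The real matrices $R$ and $C$ are rational in $T$ and homogeneous of degrees $1$ and $0$, and $R$ is positive definite. A unit current between two vertices sends at most one unit through any edge. So the entries of $C$ are bounded by $1$, and those of $R$ by $\sum T_e$.

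If $G$ is a polynomial times the exponential of a linear function, Gaussian integration gives
\[
\int e^{-\zeta\cdot(w-\lambda)}\,G(w)\prod\frac{\dd\zeta\,\dd w}{2\pi i}=\pm G(\lambda).
\]
Hence integrating over $\zeta$ amounts to extracting the coefficient of $\prod\dd w$ and setting $w=\lambda$. We are left with a finite sum of forms
\begin{equation}\label{eq:terms}
p\;e^{-\bar\lambda R\lambda+i\chi\cdot r}\,e^{-|s|^2}\,\dd f_1\cdots\dd f_N
\end{equation}
in the variables $(r,T)$. Here $p$ is a polynomial in $\lambda$ and the entries of $R$ and $C$. Each $f_i$ is an $s_e$, an $r_v$, or an entry of $R$ or $C$.

\emph{Convergence.} We integrate \eqref{eq:terms} over all $r$, and over $T$ in the cube $(0,L]^{\sE}$ or in one of its faces $\{T_e=L\}$. The domain has dimension $N$, and the map $f=(f_1,\dots,f_N)$ on it is semialgebraic. By Hardt's triviality theorem \cite[\S9.3]{BCR}, the number of connected components of its fibers has a uniform bound $B$. So $f$ is at most $B$-to-one on the set where its Jacobian is nonzero.

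Each $f_i$ is either bounded or dominated by a multiple of $|s|$, because $|r_v|\le\sqrt L\sum|s_e|$. Thus $e^{-|s|^2}\le c'e^{-c|f|^2}$ for some positive constants, and the change of variables formula gives
\[
\int e^{-|s|^2}\,|\dd f_1\cdots\dd f_N|\le Bc'\int_{\RR^N}e^{-c|x|^2}\dd x<\infty .
\]
The other factors of \eqref{eq:terms} are bounded by a polynomial in $\lambda$. This proves absolute convergence. By dominated convergence, the integral over the cube tends to zero with $L$ whenever $\sE\ne\emptyset$. Hence $S[L]\to S$ and $QS[L]\to QS=0$.

\emph{The limit of $E[L]$.} The other two terms of $E[L]$ form the sum over connected graphs in which one edge carries $K_L$ and the rest carry propagators. Since $K_L$ is the boundary term at $T=L$ of Stokes' formula for the propagator, summing over the marked edge gives the integral of $\omega_\Gamma$ over $\{\max T_e=L\}$ with the boundary orientation.

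Substitute $(LT,\sqrt L\,r)$ for $(T,r)$. The domain becomes a copy of $\Sigma_\Gamma$, the functions $s$ and $C$ are unchanged, and $R$ is multiplied by $L$. By dominated convergence, as $L\to0$ the factor $e^{-\bar\lambda R\lambda+i\chi\cdot r}$ can be replaced by $1$. Every term in which the $\phi_v$ supply a $\dd\bar\zeta$ or a $\dd r$ disappears, so the $\phi_v$ are restricted to the diagonal and $\prod\dd w$ comes from $\prod\dd y_e$. The $w_v$ and the currents outside the spanning tree are unimodular coordinates on the space of all $y$. The surviving term is therefore \eqref{eq:W}, and $E[L]\to\cA(S)$.

\emph{The master equation.} Order the components of a functional by power of $\hbar$, then by polynomial degree, then by the total degree in $V$ of the inputs. The linearized flow is unipotent for this order, so the first nonzero component of a solution is independent of $L$. Thus a solution is determined by its limit at $L=0$, and the last claim follows from (F1).
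\end{proof}

\subsection{Most graphs do not contribute}

\begin{lmm}\label{lmm:sub}
If a bivalent vertex has edges $e$ and $e'$, then up to sign $\tau_\Gamma$ is pulled back from the graph in which they are merged into one edge of resistance $T_e+T_{e'}$.
\end{lmm}

\begin{proof}
Direct $e$ and $e'$ consistently. Put $s=s_e\cos\theta+s_{e'}\sin\theta$ and $s'=-s_e\sin\theta+s_{e'}\cos\theta$, where $\cos^2\theta=T_e/(T_e+T_{e'})$. Then $s$ is the variable of the merged edge, and $s'$ is a coordinate on the position of the vertex. We have $s_e^2+s_{e'}^2=s^2+s'^2$ and
\[
\dd s_e\,\dd s_{e'}=\dd s\,\dd s'+s\,\dd s\,\dd\theta-s'\,\dd\theta\,\dd s' .
\]
Only the first term survives the Gaussian integral over $s'$.
\end{proof}

\begin{lmm}\label{lmm:van}
If $W_\Gamma\ne0$, then $b$ is even, $|\sE|=(d+1)b+1$, and $\Gamma$ has neither a self-loop nor a cut vertex. If $d=1$ and $b>0$, then $W_\Gamma$ is divisible by $\lambda_v$ for every bivalent vertex $v$.
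\end{lmm}

\begin{proof}
The reflection $t\mapsto-t$ shows that $\tau_\Gamma=(-1)^{|\sE|-|\sV|+1}\tau_\Gamma$, so $b$ is even. The integrand of \eqref{eq:W} has degree $(d+1)b$, while $\Sigma_\Gamma$ has dimension $|\sE|-1$. On a self-loop $\cP$ vanishes. If $\Gamma$ is the union of $\Gamma'$ and $\Gamma''$ along a cut vertex, the integrand is pulled back from $\Sigma_{\Gamma'}\times\Sigma_{\Gamma''}$, which has smaller dimension.

If $\lambda_v=0$ at a bivalent vertex, the currents depend on its two resistances only through their sum. By Lemma~\ref{lmm:sub} so does $\tau_\Gamma$, and the integrand is again pulled back from a space of smaller dimension.
\end{proof}

The graph with one edge gives the BV bracket. Writing $\Theta$ for the sum over two-loop graphs, we obtain
\begin{equation}\label{eq:A}
\cA(S)=\tfrac12\{S,S\}+\hbar^2\Theta(S)+O(\hbar^4).
\end{equation}

\section{The anomaly at two loops}

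By Lemma~\ref{lmm:van}, a graph contributing to $\Theta$ has two trivalent vertices $p$ and $q$, joined by three arcs that carry $2d$ bivalent vertices in all. Let $a_i$ be the total resistance of the $i$th arc. For a bivalent vertex $v$, let $x_v$ be the fraction of the resistance of its arc that lies between $p$ and $v$. Put
\[
u_i=\frac{a_i^{-1}}{a_1^{-1}+a_2^{-1}+a_3^{-1}},\qquad m_i=\sum_{v\text{ on arc }i}(1-x_v)\lambda_v\in\CC^d .
\]
Then $(u,x)$ are coordinates on $\Sigma_\Gamma$, with $x$ ranging over a product $\mathcal X$ of three simplices. Let $\EE$ denote the average over the unit sphere in $\RR^3$, with $u_i$ equal to the square of the $i$th coordinate. The standard moments of the sphere are
\begin{equation}\label{eq:mom}
\EE\,[u_1^{e_1}u_2^{e_2}u_3^{e_3}]=\frac{(2e_1-1)!!\,(2e_2-1)!!\,(2e_3-1)!!}{(2(e_1+e_2+e_3)+1)!!}.
\end{equation}

\begin{thm}\label{thm:two}
The current leaving $p$ along the $i$th arc is
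\begin{equation}\label{eq:cur}
\ell_i=u_i(\lambda_p+m_1+m_2+m_3)-m_i ,
\end{equation}
and it increases by $\lambda_v$ on passing $v$. With these currents,
\begin{equation}\label{eq:two}
W_\Gamma=\frac{\pm1}{4(2\pi i)^{2d}}\ \EE\int_{\mathcal X}F(k)\prod_{j=1}^d\big(u_1\,\dd m_2^j\,\dd m_3^j+u_2\,\dd m_3^j\,\dd m_1^j+u_3\,\dd m_1^j\,\dd m_2^j\big),
\end{equation}
where the differentials are taken with respect to $x$. For $d=1$ the only graph that contributes has one vertex on each of the first two arcs, and
\begin{equation}\label{eq:d1}
W_\Gamma=\pm\frac{\lambda_1\lambda_2}{4(2\pi i)^2}\ \EE\int_0^1\!\!\int_0^1u_3\,F(k)\,\dd x_1\dd x_2 .
\end{equation}
\end{thm}

The integrands are polynomials, so \eqref{eq:mom} evaluates every two-loop weight.

\begin{proof}
The currents \eqref{eq:cur} sum to $\lambda_p$. The voltage drop along the $i$th arc is $a_i(\ell_i+m_i)$, which is independent of $i$. So they satisfy Kirchhoff's laws.

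By Lemma~\ref{lmm:sub}, $\tau_\Gamma$ is pulled back from the graph with three parallel edges of resistances $a_i$. For that graph $(s_1,s_2,s_3)=\rho\,(\sqrt{u_1},\sqrt{u_2},\sqrt{u_3})$, where $\rho\in\RR$ is the variable to be integrated. Writing $\dd\Omega$ for the area form of the sphere, we get
\[
\tau_\Gamma=\pm\pi^{-3/2}\Big(\int_\RR\rho^2e^{-\rho^2}\dd\rho\Big)\dd\Omega=\pm\frac{\dd\Omega}{2\pi}
\]
on the positive octant. Integration against this form is $\pm\frac14\EE$.

Since $\tau_\Gamma$ has top degree in $u$, we may hold $u$ fixed in $\dd\ell=\pm\prod_j\dd\ell_1^j\,\dd\ell_2^j$. Using \eqref{eq:cur} and $u_1+u_2+u_3=1$, we find that $\dd\ell_1^j\,\dd\ell_2^j$ is the $j$th factor in \eqref{eq:two}. For $d=1$ this factor vanishes if both bivalent vertices lie on one arc. Otherwise it equals $u_3\lambda_1\lambda_2\,\dd x_1\dd x_2$.
\end{proof}

A nonzero class $[\Theta(I)]$ does not by itself prevent quantization, because a one-loop counterterm can cancel it, as in the Green--Schwarz mechanism. The exact condition is the following.

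\begin{crl}\label{crl:crit}
A holomorphic interaction $I$ has a quantization through two loops if and only if there are $S_1,S_2\in\cH$ of degree zero with
\begin{equation}\label{eq:crit}
\delta S_1=0,\qquad\Theta(I)+\tfrac12\{S_1,S_1\}+\delta S_2=0 .
\end{equation}
Whether $S_2$ exists depends only on the cohomology class of $S_1$.
\end{crl}

\begin{proof}
Given a solution, apply Theorem~\ref{thm:gauge} and \eqref{eq:A} to $I+\hbar S_1+\hbar^2S_2$.

Conversely, by (F3) and Lemma~\ref{lmm:def}, every quantization modulo $\hbar^2$ is homotopic to the one built from $I+\hbar S_1$ for some cocycle $S_1\in\Lambda\otimes\cH$. Its obstruction cocycle is $\Theta(I)+\frac12\{S_1,S_1\}$. If the quantization extends, this cocycle is exact in $\Lambda\otimes\cH$, by (F2) and Lemma~\ref{lmm:def}. Setting the generators of $\Lambda$ to zero gives \eqref{eq:crit}. The last claim holds because the bracket descends to cohomology.
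\end{proof}

\section{Deformations that can be quantized to all orders}

In this section $d=1$, and we write $\partial$ for $\partial/\partial z$. A contributing graph with $b$ loops has $b+2$ vertices and $2b+1$ edges.

\subsection{When two loops are the whole story}

Suppose $V$ has an auxiliary grading by real numbers in $[0,1]$, which we call \emph{size}, such that paired components have sizes adding to $1$. The size of a monomial is the sum of the sizes of its fields.

\begin{prp}\label{prp:size}
Let $I$ be a holomorphic interaction whose monomials have size at most $m$. If $m<5/4$, then $\cA(I)=0$. If $m<3/2$, or if $I$ is at most cubic, then $\cA(I)=\hbar^2\Theta(I)$. In these cases the holomorphic gauge gives a quantization to all orders, without counterterms, exactly when $\Theta(I)=0$.
\end{prp}

\begin{proof}
Each edge uses up size $1$, so the external legs of a $b$-loop graph have total size at most $m(b+2)-(2b+1)$. This is negative for $b\ge2$ if $m<5/4$, and for $b\ge4$ if $m<3/2$. If $I$ is at most cubic, give every field size $1/2$. A graph with $b\ge4$ then has no external legs.
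\end{proof}

Giving $\alpha$ size $0$ and $\beta$ size $1$, the chiral deformations are those with $m=1$. So the proposition contains the theorem of \cite{GW}.

\subsection{Reductive Lie algebras}

When the weight is unbounded, counting no longer limits the number of loops. For reductive Lie algebras a symmetry takes its place.

\begin{thm}\label{thm:red}
Let $\fg=\fs\oplus\fa$, with $\fs$ semisimple and $\fa$ abelian. Let $J\in\cH$ have degree zero and any weight, and suppose $\{I_{BF},J\}=0$.
\begin{enumerate}
\item[(a)] The first-order deformation $I_{BF}+\varepsilon J$, over $\CC[\varepsilon]/\varepsilon^2$, has a quantization to all orders in $\hbar$.
\item[(b)] If $J$ is quadratic in $\alpha_\fa$ and does not involve $\beta_\fa$, then $I_{BF}+J$ is a holomorphic interaction, and it has a quantization to all orders in $\hbar$.
\end{enumerate}
\end{thm}

Part (b) applies, for example, to $J=\int\xi\eta\,P(\beta_\fs)$, where $\xi$ and $\eta$ are components of $\alpha_\fa$ and $P$ is any invariant polynomial.

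The idea is that the Chevalley involution forces an obstruction class to come from an odd number of loops, and odd loops do not contribute. We need two lemmas. For $K\in\cH$ of any degree, define $DK$ by $\cA(I_{BF}+\varepsilon K)=\varepsilon DK$. Thus
\[
D=\delta+\hbar^2D_2+\hbar^4D_4+\cdots,
\]
where $\delta=\{I_{BF},-\}$, and $D_b$ is a sum over graphs with one vertex $K$ and $b+1$ vertices $I_{BF}$.

\begin{lmm}
We have $D^2=0$.
\end{lmm}

\begin{proof}
Let $K[L]$ be the solution of the linearized flow with limit $K$, and put $d_L=Q+\hbar\Delta_L+\{I_{BF}[L],-\}_L$. By the proof of Theorem~\ref{thm:gauge}, $d_LK[L]$ is the solution with limit $DK$. Since $I_{BF}[L]$ satisfies the master equation, $d_L^2=0$.
\end{proof}

Let $\cW\subset\cV$ consist of the $\fs$-invariant densities in which $\alpha_\fs$ appears only with derivatives. Put $\cH'=\cW/\partial\cW$. This is a subcomplex of $\cH$, because $\partial$ is injective on $\cV$ and commutes with the action of $\fs$ and with differentiation by $\alpha_\fs$.

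Identify $\fs^*$ with $\fs$ by the Killing form. Let $\omega$ be a Chevalley involution of $\fs$, so that $\omega=-1$ on a Cartan subalgebra. Let $\vartheta$ act on $\alpha_\fs$ and $\beta_\fs$ by $-\omega$, and trivially on the other fields. It preserves the BV pairing and sends $I_{BF}$ to $-I_{BF}$.

\begin{lmm}\label{lmm:fgt}
The involution $\vartheta$ acts trivially on $H(\cH')$. Every cocycle of degree zero in $\cH$ is the sum of a cocycle in $\cH'$, a Chern--Simons term $\int\kappa(\alpha_\fs,\partial\alpha_\fs)$ with $\kappa$ an invariant form, and a coboundary.
\end{lmm}

\begin{proof}
The complex $\CC\oplus\cW$ is the tensor product of the relative Chevalley--Eilenberg complex $C^*(\fs[[z]],\fs;\mathrm{Sym}\,\fs[[z]]^*)$ with the differential polynomials in the abelian fields. Let $P_i$ be free generators of the invariant polynomials on $\fs$. By \cite[Theorem B]{FGT}, the cohomology of the first factor is the free graded commutative algebra on
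\[
\partial^nP_i(\beta,\dots,\beta)\quad\text{and}\quad\partial^nP_i(\partial\alpha,\beta,\dots,\beta),\qquad n\ge0 .
\]
Hence $\partial$ is injective on $H(\cW)$, and $H(\cH')=H(\cW)/\partial H(\cW)$. As $-\omega$ is the identity on a Cartan subalgebra, it fixes each $P_i$. So $\vartheta$ fixes all the generators.

For the second claim, grade by the number of $\alpha$'s and use the exact sequence
\[
H^2(\cV)\to H^2(\cH)\to H^3(\cV)\xrightarrow{\ \partial\ }H^3(\cV).
\]
The Hochschild--Serre factorization gives $\CC\oplus H(\cV)=H(\fs)\otimes(\CC\oplus H(\cW))$. Since $H^1(\fs)=H^2(\fs)=0$, we have $H^2(\cV)=H^2(\cW)$. The group $H^3(\fs)$ consists of the classes $\kappa(\alpha,[\alpha,\alpha])$, and $\partial\kappa(\alpha,[\alpha,\alpha])$ is a nonzero multiple of $\delta\kappa(\alpha,\partial\alpha)$. So in degree three $\partial$ acts only on the second factor, its kernel is $H^3(\fs)$, and the Chern--Simons terms map onto that kernel.
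\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For (a), we must extend $J$ to a series $J_\hbar$ with $DJ_\hbar=0$. A coboundary $\delta K$ extends to $DK$. A Chern--Simons term is chiral, so it is already killed by $D$. By Lemma~\ref{lmm:fgt} we may therefore assume that $J\in\cH'$ and $\vartheta J=J$.

Each $D_b$ preserves $\cH'$. Indeed it preserves invariance, and an external $\alpha_\fs$ at the vertex $K$ already carries a derivative. If a vertex $I_{BF}$ has an external leg, then by Lemma~\ref{lmm:van} it is bivalent, and the factor $\lambda_v$ differentiates that leg. Moreover $D_b$ uses an odd number $b+1$ of vertices $I_{BF}$, so $\vartheta D=-D\vartheta$.

Suppose we have a $\vartheta$-fixed extension $J_\hbar\in\cH'[[\hbar]]$ with $DJ_\hbar=\hbar^nO$ modulo $\hbar^{n+1}$. Then $O\in\cH'$ satisfies $\delta O=0$ and $\vartheta O=-O$. By Lemma~\ref{lmm:fgt} its class is zero, so $O=-\delta J_n$ for some $J_n\in\cH'$. After averaging, $\vartheta J_n=J_n$. Adding $\hbar^nJ_n$ to $J_\hbar$ continues the induction.

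For (b), note that $D$ preserves the numbers of $\alpha_\fa$'s and of $\beta_\fa$'s. So we can choose $J_\hbar$ quadratic in $\alpha_\fa$ and free of $\beta_\fa$. A graph with two or more vertices $J_\hbar$ then has at least four external $\alpha$'s, whereas a functional of degree one has exactly three. Such graphs do not contribute. Hence $\{J,J\}=0$ and $\cA(I_{BF}+J_\hbar)=DJ_\hbar=0$.
\end{proof}

\section{A deformation that cannot be quantized}

We now take the simplest deformation from Theorem~\ref{thm:red}(b) and also gauge the holomorphic vector fields. Let $\fs$ be simple, with Killing form $\langle-,-\rangle$, and let $\fg=\fs\oplus\CC^3$. Write the gauge fields as $(\alpha,\mu,\xi,\eta)$, with $\alpha$ valued in $\fs$, and their conjugates as $(\beta,\mu^*,\xi^*,\eta^*)$. Fix $h\in\CC\setminus\frac12\ZZ$, put $h'=-1-h$, and let
\[
L^h_\mu f=\mu\,\partial f+h\,(\partial\mu)f
\]
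be the Lie derivative on $h$-densities. Set
\begin{equation}\label{eq:ex}
I=\int\Big(\big\langle\beta,\tfrac12[\alpha,\alpha]+\mu\,\partial\alpha\big\rangle+\mu^*\mu\,\partial\mu+\xi^*L^h_\mu\xi+\eta^*L^{h'}_\mu\eta+\tfrac12\,\xi\eta\,\langle\beta,\beta\rangle\Big).
\end{equation}

The part of weight one encodes the bracket of a semidirect product, in which vector fields act on $\fs$-valued functions and on two modules of densities. The last term is invariant under this Lie algebra, since it is $\fs$-invariant and is a density of order $h+h'+2=1$. It contains no conjugate pair of fields. Therefore $\{I,I\}=0$.

\begin{thm}\label{thm:no}
The holomorphic deformation \eqref{eq:ex} of mixed BF theory, which has weight two, admits no quantization through two loops.
\end{thm}

In the language of \cite{KZ}, this is the sigma model of a purely even Poisson vertex algebra. It is freely generated by a Virasoro element, currents of level zero, and two primary fields whose bracket is the quadratic Casimir.

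We look at one component of \eqref{eq:crit}. For a functional $K$, let $[K]$ be its part that is linear in each of $\mu$, $\xi$, $\eta$ and involves no other field.

\subsection{The anomaly}

\begin{lmm}\label{lmm:ex}
We have
\[
[\Theta(I)]=\pm\frac{\dim\fs}{24(2\pi i)^2}\int(\partial^3\mu)\,\xi\eta .
\]
\end{lmm}

\begin{proof}
The graph has four vertices and five edges, and no conjugate field is external. So the total weight is five, and exactly one vertex, $v_2$, is of type $\xi\eta\langle\beta,\beta\rangle$. There are equally many $\alpha$-legs and $\beta$-legs, so exactly two vertices are of type $\langle\beta,[\alpha,\alpha]\rangle$. The remaining vertex $v_1$ carries the external $\mu$, and its other two legs must be joined to these three vertices. This forces it to be of type $\langle\beta,\mu\,\partial\alpha\rangle$.

Thus $v_1$ and $v_2$ are the bivalent vertices. Direct each edge from $\beta$ to $\alpha$. Up to isomorphism the edges must be
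\[
v_2\to p,\qquad v_2\to q,\qquad p\to v_1,\qquad v_1\to q,\qquad q\to p .
\]
So a single directed graph contributes, and it has no automorphisms. Its algebraic factor is $\pm\sum_i\tr(\ad e_i\,\ad e^i)=\pm\dim\fs$, for dual bases $e_i$ and $e^i$.

For the analytic factor, put $\lambda_1=\lambda=-\lambda_2$ and $\lambda_p=\lambda_q=0$. The only derivative acts on the edge $p\to v_1$, so by \eqref{eq:cur}
\[
F(k)=\ell_1=u_1(x_2-x_1)\lambda-(1-x_1)\lambda .
\]
Its integral over the unit square is $-\lambda/2$, and $\EE\,u_3=1/3$. Now \eqref{eq:d1} gives $\pm\lambda^3/\big(24(2\pi i)^2\big)$.
\end{proof}

\begin{rmk}
If the Casimir is formed with the normalized invariant form in place of the Killing form, $\dim\fs/24$ becomes $h^\vee\dim\fs/12$. This is the coefficient of the Schwarzian term in the transformation law of the Segal--Sugawara field at the critical level \cite{FBZ}. That law suggested the example, and it gives an independent check on the constant.
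\end{rmk}

\subsection{No counterterm removes it}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that $S_1$ and $S_2$ solve \eqref{eq:crit}. We first reduce to finitely many possible terms.

Give $\alpha,\mu,\xi,\eta$ the \emph{spins} $0,-1,h,h'$. Give the conjugate of a field of spin $j$ the spin $1-j$, and give $\partial$ spin $1$. The density of $I$ has spin $1$. We have $\delta\mu=\mu\,\partial\mu$, and for any other field $X$, of spin $j$, the terms of $\delta X$ involving $\mu$ are $L^j_\mu X$. It follows that the commutator of $\delta$ with differentiation by the variable $\partial\mu$ is the spin operator on $\cV$. So $H(\cV)$ is concentrated in spin $0$. By the exact sequence $0\to\cV\xrightarrow{\partial}\cV\to\cH\to0$, the cohomology $H(\cH)$ is concentrated in spins $0$ and $1$. Likewise, differentiation by $\alpha$ shows that $\fs$ acts trivially on $H(\cH)$.

We may therefore assume that $S_1$ is $\fs$-invariant with components of spins $0$ and $1$ only. The bracket of functionals of spins $j$ and $j'$ has spin $j+j'-1$. Taking the invariant part of spin $1$ in \eqref{eq:crit}, we may assume that both $S_1$ and $S_2$ are invariant of spin $1$. Since $2h\notin\ZZ$, the weight-zero part of each is a combination of
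\[
\int\mu\,\partial^3\mu,\qquad\int\langle\alpha,\partial\alpha\rangle,\qquad\int\xi\,\partial^2\eta .
\]

The differential $\delta$ does not lower weight, and of these three terms only the last contributes to $[\delta S_i]$. Using $h+h'=-1$ and discarding a total derivative, we compute
\[
B:=\Big[\delta\int\xi\,\partial^2\eta\Big]=\int\Big((1+2h')\,(\partial^2\mu)\,\xi\,\partial\eta+h'\,(\partial^3\mu)\,\xi\eta\Big).
\]
A functional linear in $\xi$ has a unique density in which $\xi$ is undifferentiated. As $1+2h'\ne0$, the functionals $B$ and $\int(\partial^3\mu)\xi\eta$ are linearly independent. In particular, $\delta S_1=0$ implies that $S_1$ does not contain $\int\xi\,\partial^2\eta$.

Next consider $[\{S_1,S_1\}]$, which comes from pairing a term of weight zero with a term of weight one. Pairing with $\int\langle\alpha,\partial\alpha\rangle$ leaves a factor of $\alpha$. So the only possible contribution pairs $\int\mu\,\partial^3\mu$ with a term in $\mu^*$, $\xi$ and $\eta$. For spin reasons that term is $c\int\mu^*\xi\eta$ for a constant $c$.

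We claim $c=0$. Take the component of $\delta S_1$ that is linear in $\xi^*$, quadratic in $\xi$ and linear in $\eta$. The only way to produce it is to contract the $\mu$ in $\xi^*L^h_\mu\xi$ with this term. As $\xi$ and $\eta$ are odd, the result is
\[
\pm c\int\xi^*\big(\xi\eta\,\partial\xi+h\,\partial(\xi\eta)\,\xi\big)=\pm c\,(h-1)\int\xi^*\,\xi\,(\partial\xi)\,\eta .
\]
This must vanish and $h\neq1$, so $c=0$.

Hence $[\{S_1,S_1\}]=0$, and \eqref{eq:crit} says that $[\Theta(I)]$ is a multiple of $B$. This contradicts Lemma~\ref{lmm:ex}.
\end{proof}

\begin{rmk}\label{rmk:transl}
Counterterms that break translation invariance do not help. The complex of all local functionals is quasi-isomorphic, up to a shift, to $\Omega^*(M)\,\widehat\otimes\,\cV$ with differential $\dd+\dd z\,\partial+\delta$. Here $\partial$ is the commutator of $\delta$ with $\partial/\partial\mu$, so conjugation by $\exp(\dd z\,\partial/\partial\mu)$ removes the middle term. The cohomology is therefore $H(\cV)$, and the spin-one part of $H(\cH)$ maps isomorphically onto it. In the obstruction theory of \cite{CG}, the larger complex thus gives no new one-loop quantizations and kills none of the classes above.
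\end{rmk}

\section{Chern--Simons theory in five dimensions}

Let $d\ge2$ be even and let $\fg$ be simple, with a nonzero invariant form. Chern--Simons theory on $\CC^d\times\RR$ is the $\ZZ/2$-graded theory with one odd $\fg$-valued field $A$ and interaction $I=\frac16\int\langle A,[A,A]\rangle$.

\begin{thm}\label{thm:cs}
On $\CC^2\times\RR$, Chern--Simons theory has a quantization through two loops if and only if $\fg$ is of type $A$. For every even $d\ge2$, it has none when $\fg$ has rank at least two and its Weyl group contains $-1$.
\end{thm}

We detect the anomaly by restricting $A$ to a Cartan subalgebra $\fh$. There every coboundary vanishes, and the anomaly becomes a sum of terms of one sign.

\begin{lmm}\label{lmm:cartan}
If $\fg$ has rank at least two, then $\Theta(I)|_\fh\neq0$.
\end{lmm}

\begin{proof}
Decompose the structure tensor $f\in\fg^{\otimes3}$ into components $f_\nu$, where $\nu=(\nu_1,\nu_2,\nu_3)$ is a triple of roots or zeros with sum zero. Since $f$ is real for the compact form, contracting $f_\nu$ with $f_{-\nu}$ gives $\|f_\nu\|^2$, up to a factor independent of $\nu$.

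The sum over graphs is $\frac1{12}$ of the sum over triples $(n_1,n_2,n_3)$ with sum $2d$, where $n_i$ is the number of bivalent vertices on the $i$th arc. Each such vertex carries one external leg and contributes $\nu_i(A)$. We apply \eqref{eq:two} with $F=1$ and expand the product into monomials. Those that contribute have $n_i$ factors $\dd m_i$, and hence contain $u_1^{e_1}u_2^{e_2}u_3^{e_3}$ with $e_i=d-n_i$. There are $d!/(e_1!e_2!e_3!)$ of them.

As $\dd m_i^j=-\sum\lambda_v^j\,\dd x_v$, the integrand is constant on $\mathcal X$, whose volume is $1/(n_1!n_2!n_3!)$. Because the $\nu_i(A)$ are odd, the $n_1!n_2!n_3!$ ways of matching factors with vertices all give the same functional. It is obtained by substituting $\partial_j\nu_i(A)$ for $\dd m_i^j$. Since $\nu_1+\nu_2+\nu_3=0$, this substitution sends each of $\dd m_2^j\dd m_3^j$, $\dd m_3^j\dd m_1^j$ and $\dd m_1^j\dd m_2^j$ to $\partial_j\nu_1(A)\,\partial_j\nu_2(A)$. By \eqref{eq:mom}, $\Theta(I)|_\fh$ is therefore a nonzero constant times
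\[
\Big(\sum_{e_1+e_2+e_3=d}\pm\,d!\prod_{i=1}^3\frac{(2e_i-1)!!}{e_i!}\Big)\ \sum_\nu\|f_\nu\|^2\int\prod_{j=1}^d\partial_j\nu_1(A)\,\partial_j\nu_2(A).
\]
The terms in parentheses are integers. With all signs positive they add up to $(2d+1)!!$, because $\EE(u_1+u_2+u_3)^d=1$. So their sum is odd, and hence nonzero, whatever the signs are.

Finally put $A=ax+a'x'$, where $x$ and $x'$ lie in the real span of the coroots and $a,a'$ are odd scalar fields. The sum over $\nu$ becomes
\[
\sum_\nu\|f_\nu\|^2\big(\nu_1(x)\nu_2(x')-\nu_1(x')\nu_2(x)\big)^d\int\prod_j\partial_ja\,\partial_ja' .
\]
There are two independent roots whose sum is a root, and $d$ is even, so the coefficient is positive for suitable $x$ and $x'$. The integral is nonzero in $\cH$. Indeed, its symbol is a product of two determinants, which need not vanish when the momenta of $a'$ are opposite to those of $a$.
\end{proof}

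\begin{proof}[Proof of Theorem~\ref{thm:cs}]
\emph{The obstruction.} Suppose \eqref{eq:crit} has a solution. Since $\fg$ acts trivially on $H(\cH)$, we may take $S_1$ invariant. Its terms have odd polynomial degree, because $S_1$ is even and the integral extracts forms of odd degree $d+1$.

The bracket $\{S_1,S_1\}$ is, up to sign, the integral of the square of the variational gradient of $S_1$. On $\fh$-valued fields this gradient is $\fh$-valued, by invariance. So $\{S_1,S_1\}|_\fh$ is the bracket of $S_1|_\fh$ with itself. If $-1$ lies in the Weyl group, then $S_1|_\fh=0$. Thus \eqref{eq:crit} gives $\Theta(I)|_\fh=0$, contradicting Lemma~\ref{lmm:cartan}.

Now let $d=2$, so that $\Theta(I)$ is quartic, and suppose $\fg$ is not of type $A$. There is no invariant linear functional, so the quartic part of $\{S_1,S_1\}$ involves only the cubic part of $S_1$. The multiplicity of $\fg$ in $\fg\otimes\fg$ is the number of nonzero Dynkin labels of the highest root \cite{PRV}, which is one outside type $A$. So every invariant $3$-tensor is a multiple of $f$ and vanishes on $\fh$. We reach the same contradiction.

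\emph{The cancellation in type $A$.} Let $d=2$ and $\fg=\mathfrak{sl}_n$, with the trace form. Put $X=\partial_1A$ and $Y=\partial_2A$. By \eqref{eq:two}, $\Theta(I)$ is the integral of an invariant polynomial that is quadratic in each of the odd matrices $X$ and $Y$, and is unchanged when they are exchanged. Invariants of matrices are polynomials in traces, so it is a combination of $\tr(X^2Y^2)$, $(\tr XY)^2$ and $\tr(XYXY)$. The last changes sign under the exchange. Hence
\[
\Theta(I)=c_1\int\tr(X^2Y^2)+c_2\int(\tr XY)^2 .
\]

The counterterm comes from Costello's noncommutative Chern--Simons theory \cite{CosM}. Let $\star$ be the Moyal product $f\star g=fg+\varepsilon(\partial_1f\,\partial_2g-\partial_2f\,\partial_1g)+\cdots$. For $\mathfrak{gl}_n$, the functional
\[
\tfrac13\int\tr(A\star A\star A)=I+\varepsilon I'+\varepsilon^2I''+\cdots
\]
satisfies the classical master equation, because $\star$ is associative and $\int\tr$ is cyclic. So $\delta I'=0$ and $\frac12\{I',I'\}=-\delta I''$. The gradient of $I'$ is $Z=XY-YX$, and
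\[
\tr Z^2=2\tr(X^2Y^2),\qquad\tr Z=2\tr XY .
\]
Thus $\int\tr(X^2Y^2)$ is exact for $\mathfrak{gl}_n$. Restriction to $\mathfrak{sl}_n$ commutes with $\delta$, so it is exact there too, and $I'$ remains closed.

For $\mathfrak{sl}_n$ the gradient of $I'$ is the traceless part of $Z$, so
\[
\{I',I'\}=\pm\int\Big(2\tr(X^2Y^2)-\tfrac4n(\tr XY)^2\Big).
\]
Choose $\kappa\in\CC$ so that $\frac12\kappa^2\{I',I'\}$ cancels the second term of $\Theta(I)$. With $S_1=\kappa I'$, what remains in \eqref{eq:crit} is a multiple of $\int\tr(X^2Y^2)$, which is exact. Corollary~\ref{crl:crit} completes the proof.
\end{proof}

For $n\ge3$ the class of $\Theta(I)$ is nonzero by Lemma~\ref{lmm:cartan}, so a one-loop counterterm is necessary in type $A$.

\end{document}
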